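# The Inert Doublet Model with a two-loop vacuum condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the condition for the inert vacuum to be the ground state of the Inert Doublet Model, including two-loop terms in the large scalar couplings. The result is an elementary, scale-independent inequality between the pole masses, the dark self-coupling and the coupling probed by direct detection. For dark matter near the Higgs resonance it gives $m_A\simeq m_{H^\pm}\lesssim515$ GeV, whereas the constraints of current scans admit about 620 GeV. We also show that an earlier limit of 300 GeV disappears once the physical dark matter coupling is held fixed, and we discuss consequences for colliders.

## 1. Introduction

The Inert Doublet Model (IDM) [1] adds to the Standard Model (SM) doublet $\phi_S$ a second doublet $\phi_D$, the only field that is odd under an exact $Z_2$ symmetry. Its potential is

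$$
\begin{aligned}
V_0={}&-\tfrac12\big[m_{11}^2\phi_S^\dagger\phi_S+m_{22}^2\phi_D^\dagger\phi_D\big]+\tfrac{\lambda_1}{2}(\phi_S^\dagger\phi_S)^2+\tfrac{\lambda_2}{2}(\phi_D^\dagger\phi_D)^2+\lambda_3(\phi_S^\dagger\phi_S)(\phi_D^\dagger\phi_D)\\
&+\lambda_4|\phi_S^\dagger\phi_D|^2+\tfrac{\lambda_5}{2}\big[(\phi_S^\dagger\phi_D)^2+\text{h.c.}\big].
\end{aligned}
$$

In the inert vacuum only $\phi_S$ has an expectation value $v$. The spectrum contains the Higgs boson $h$ and the dark scalars $H$, $A$, $H^\pm$, of which $H$ is taken to be the lightest. With $v$ and $m_h$ known, the free parameters are $m_H$, $m_A$, $m_{H^\pm}$, $\lambda_2$ and $\lambda_{345}=\lambda_3+\lambda_4+\lambda_5$. We also write $\lambda_A=\lambda_3+\lambda_4-\lambda_5$ and $\mu^2=-m_{22}^2/2$.

Kalinowski et al. [2] determined the allowed parameter space and its collider prospects; recent updates are [3, 4]. These works use the tree-level vacuum condition $m_{11}^2/\sqrt{\lambda_1}\ge m_{22}^2/\sqrt{\lambda_2}$ [5], which does not restrict $m_A$ or $m_{H^\pm}$.

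Loops of heavy bosons can, however, lift the broken vacuum above the symmetric point, as Linde and Weinberg observed [6]. For light dark matter, the existing loop-level results disagree with one another:

- A one-loop analysis finds $m_A,m_{H^\pm}\lesssim440$ GeV [7].
- The closed one-loop vacuum energy of [8] corresponds to about 490 GeV.
- Ref. [9], following [10], finds about 300 GeV for its benchmark, because $\mu^2$ turns negative there. That loops can reorder minima along $\phi_S$ and $\phi_D$ was shown in [11].

A one-loop vacuum energy does not specify which definitions of the masses and of $\lambda_{345}$ should be inserted. This requires the next order. Two-loop potentials have been used in the IDM for the thermal phase transition and the Higgs self-coupling [9, 12, 13]. To our knowledge the vacuum condition has not been obtained at this order in terms of observables. We derive it here and show that, within the expansion, it is both necessary and sufficient.

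## 2. Experimental and theoretical constraints

We use the following established constraints.

*Theoretical constraints:* positivity of the potential requires $\lambda_2\ge0$ and $\lambda_{345}\ge-\sqrt{\lambda_1\lambda_2}$. As in [3], quartic vertices are smaller than $4\pi$. Hence $\lambda_2\le4\pi/3$ and $m_A^2,\,m_{H^\pm}^2\le m_H^2+2\pi v^2$. Points close to this limit pass the tree-level and one-loop unitarity tests of [3].

*Collider constraints:* with $\kappa=1/(16\pi^2)$, the oblique parameter $T$ is given by [1]

$$
\alpha T=\frac{\kappa}{v^2}\big[F(m_{H^\pm}^2,m_H^2)+F(m_{H^\pm}^2,m_A^2)-F(m_A^2,m_H^2)\big],\qquad F(x,y)=\frac{x+y}{2}-\frac{xy}{x-y}\ln\frac xy .
$$

If $A$ and $H^\pm$ are both well above $H$, they must be nearly degenerate.

*Astrophysical constraints:* direct detection keeps $\lambda_{345}$ small. In the scans of [3], which allow underabundant dark matter, $|\lambda_{345}|\le0.4$, and $|\lambda_{345}|\le0.01$ in the low-mass sample. Beyond tree level, the constrained quantity is the $hHH$ vertex with on-shell $H$ and zero momentum transfer (see also [14]). By the low-energy theorem [15], it is the derivative of the pole mass with respect to a constant Higgs background $\varphi$. We therefore define

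$$
\tfrac12\lambda_{345}v^2\equiv\frac{d\,m_H^2(\varphi)}{d\ln\varphi^2}\bigg|_{\rm vacuum},\qquad \hat\mu^2\equiv m_H^2-\tfrac12\lambda_{345}v^2, \tag{1}
$$

and assume $\hat\mu^2\ge0$.

Loops matter for the vacuum when $\lambda_3$ and $\lambda_A$ have a common large size $\lambda$. We expand in $\epsilon=\kappa\lambda\le0.08$ and count $\lambda_1$, $\lambda_{345}$, $m_{11}^2/v^2$ and the squared gauge and Yukawa couplings as $O(\epsilon\lambda)$. This is the counting of Coleman and Weinberg [16]. The quantities $\lambda_2$ and $m_H^2/v^2$ may be as large as $O(\lambda)$. Along $\phi_S$, the tree and one-loop potentials are then of the same order, and two-loop terms are a relative $O(\epsilon)$ correction.

To state the result, let $i,j$ run over the four real dark fields, with squared pole masses $x_i=(m_H^2,m_A^2,m_{H^\pm}^2,m_{H^\pm}^2)$. Define

$$
d_i=x_i-m_H^2,\qquad e_i=d_i-m_H^2\ln\frac{x_i}{m_H^2},\qquad E=\sum_ie_i,
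$$

$$
\gamma_{ii}=4d_i^2,\quad \beta_{ii}=-b\!\left(\frac{m_h}{\sqrt{x_i}}\right),\qquad \gamma_{ij}=(x_i-x_j)^2,\quad\beta_{ij}=\frac{x_j-x_i}{x_i}\ln\Big|1-\frac{x_i}{x_j}\Big|\quad(i\ne j),
$$

where $b(a)=a\sqrt{4-a^2}\,\arccos(a/2)+a^2\ln a$.

**The inert vacuum is the ground state if and only if**

$$
\Delta V\equiv\frac{m_h^2v^2}{8}(1+\zeta)-R_{\rm SM}-R_1-R_2\ \ge\ 0 , \tag{2}
$$

up to terms of relative order $\epsilon^2$ times logarithms. Here

$$
R_1=\frac\kappa4\sum_ir(x_i,\hat\mu^2),\qquad r(x,y)=\frac{x^2}{2}-2xy+\frac{3y^2}{2}+y^2\ln\frac xy , \tag{3}
$$

$$
\zeta=\frac{\kappa}{v^2}\Big[\sum_i\frac{d_i^2}{3x_i}-F(m_{H^\pm}^2,m_H^2)-F(m_{H^\pm}^2,m_A^2)\Big], \tag{4}
$$

$$
\begin{aligned}
\frac{R_2}{\kappa^2}={}&\frac1{4v^2}\sum_{i,j}\gamma_{ij}\Big[\frac{d_i^2}{x_i}(1+\beta_{ij})+\frac{x_i-x_j}{2}\ln\frac{x_i}{x_j}\Big]\\
&+\frac{E}{2v^2m_H^2}\sum_{j\ne H}d_j^3\ln\Big(1-\frac{m_H^2}{x_j}\Big)+\frac{\lambda_2}{8}\Big(2\sum_ie_i^2-E^2\Big).
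\end{aligned} \tag{5}
$$

The term $R_{\rm SM}=\frac\kappa8(6m_W^4+3m_Z^4-12m_t^4)$ is formally of higher order and is kept because of the large top multiplicity. Both $R_1$ and $R_{\rm SM}$ are known from [8]. The corrections (4) and (5) are derived in section 3. The statement concerns field values of electroweak size, where the expansion applies.

For $m_A=m_{H^\pm}=m$ and $\lambda_{345}=0$, put $t=m^2/v^2$, $z=m_H^2/m^2$ and $q=-z\ln z/(1-z)$. We take $v=246.22$, $m_h=125.1$, $m_t=172.5$, $m_W=80.4$ and $m_Z=91.2$, all in GeV. Dividing (2) by $3\kappa v^4/8$ gives

$$
t^2\rho+2\kappa t^3(1-z)^4S-\kappa\lambda_2t^2(1-z)^2(1-q)^2\ \le\ 13.59\,(1+\zeta)+0.92, \tag{6}
$$

with

$$
\rho=1-4z+3z^2-2z^2\ln z,\qquad \zeta=\kappa t\big[(1-z)^2-\tfrac12(1+z)+q\big],
$$

$$
S=5-4b(m_h/m)+(2-z)q-(1-z)\ln(1-z)+6(1-q)\frac{\ln(1-z)}{z}.
$$

For example, $m_H=62.5$ GeV and $m=515$ GeV give $\rho=0.9436$, $S=-2.985$ and $\zeta=0.0146$. Condition (6) then reads $18.06-2.98-0.103\lambda_2\le14.71$, so this point is on the boundary for $\lambda_2\simeq3.6$. Table 1 lists the resulting limits.

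**Table 1.** Largest allowed $m_A=m_{H^\pm}$ for $\lambda_{345}=0$. All masses are in GeV. The one-loop column sets $R_2=\zeta=0$.

| $m_H$ | vertices below $4\pi$ | one loop | two loops, $\lambda_2=0$ | two loops, $\lambda_2=4\pi/3$ |
|---|---|---|---|---|
| 62.5 | 620 | 488 | 512 | 516 |
| 200 | 649 | 548 | 557 | 559 |
| 400 | 735 | 688 | 682 | 683 |
| 600 | 861 | 854 | 839 | 840 |
| 800 | 1010 | 1031 | 1011 | 1012 |

The vacuum condition is stronger than the limit used in the scans up to $m_H\simeq800$ GeV. The two-loop term lowers $R_1$ by almost 20% for light dark matter and raises it by about 20% at $m_H=600$ GeV. It therefore restores part of the region excluded at one loop for small $m_H$, and tightens the one-loop limit for $m_H\gtrsim350$ GeV.

As an estimate of the missing orders, a shift of $\Delta V$ by 10% of $m_h^2v^2/8$ moves each limit by less than 15 GeV. For a small $A$–$H^\pm$ splitting the table applies to $m^2=(m_A^2+2m_{H^\pm}^2)/3$, since $R_1$ then changes only at second order.

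Three benchmarks of [3] are affected if their inputs are read as physical parameters:

- BP1 ($m_H=172$ GeV, $m=626$ GeV) is excluded. The left side of (6) is almost twice the right side, and this remains so with the benchmark's value $\lambda_{345}=0.144$.
- BP8 ($m_H=554$ GeV, $m=800$ GeV) lies on the boundary within our accuracy.
- BP3 ($m_H=61$ GeV, $m=498$ GeV) fails the one-loop condition but narrowly passes the two-loop one.

Thermal corrections at one loop raise the broken phase further relative to the symmetric one [8]. Points with $\Delta V<0$ are therefore not rescued by metastability in a standard hot cosmology.

## 3. Inert vacuum at two loops

**Energy difference:** Let $\phi_S=(0,\varphi/\sqrt2)$ and $\phi_D=0$. Let $\bar v$ be the electroweak minimum of the $\overline{\rm MS}$ effective potential $V$, and put $u=\varphi^2/\bar v^2$. Primes denote derivatives in $u$. Since $V'(1)=0$, Taylor's formula gives

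$$
\Delta V\equiv V(0)-V(1)=\tfrac12V''(1)-R[V], \tag{7}
$$

$$
R[f]\equiv f(1)-f'(1)+\tfrac12f''(1)-f(0)=\tfrac12\int_0^1u^2f'''(u)\,du .
$$

Both points are extrema, so $\Delta V$ is gauge independent [17]. The functional $R$ annihilates quadratic polynomials, including the tree potential. It also satisfies

$$
R[uf]=\tfrac12f''(1). \tag{8}
$$

The Higgs pole mass and the Fermi scale obey $m_h^2=\partial_\varphi^2V/Z_h$ and $v^2=Z_G\bar v^2$. Here $Z_h$ and $Z_G$ multiply the kinetic terms of $h$ and of the charged Goldstone boson; the second relation is the Ward identity for the $W$ mass. Thus

$$
\tfrac12V''(1)=\frac{m_h^2v^2}{8}\,\frac{Z_h}{Z_G}. \tag{9}
$$

**Vertices and integrals:** The running field-dependent masses are $X_i=\mu^2+(\bar x_i-\mu^2)u$, where $\bar x_i$ are the running masses in the vacuum. Inside $O(\epsilon)$ corrections we may set $\bar x_i=x_i$, $\mu^2=m_H^2$ and $\bar v=v$, so that $X_i=m_H^2+d_iu$.

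Expanding $V_0$ shows that $h$ couples to a pair $ii$ with strength $2d_i\sqrt u/v$. Each pair $i\ne j$ couples to exactly one real Goldstone field, with strength $|x_i-x_j|\sqrt u/v$. The squared cubic couplings are therefore $u\gamma_{ij}/v^2$. The dark quartic vertices $iijj$ equal $\lambda_2c_{ij}$, with $c_{ij}=1+2\delta_{ij}$.

Let $Q$ be the renormalisation scale, $L_x=\ln(x/Q^2)$, $J(x)=x(L_x-1)$ and

$$
B(p^2;x,y)=-\int_0^1d\tau\,\ln\frac{\tau x+(1-\tau)y-\tau(1-\tau)p^2}{Q^2}.
$$

We abbreviate $L_i=L_{x_i}$ and $J_i=J(x_i)$. The standard values we need are

$$
\partial_{p^2}B(0;x,y)=\frac{F(x,y)}{(x-y)^2},\qquad {\rm Re}\,B(x_i;x_j,0)=2-L_j+\beta_{ij},\qquad B(x_i;x_i,m_h^2)=2-L_i+\beta_{ii}. \tag{10}
$$

The first tends to $1/(6x)$ as $y\to x$. With a symmetry factor $\frac12$ for identical fields it gives

$$
Z_h-1=\frac{\kappa}{v^2}\sum_i\frac{d_i^2}{3x_i},\qquad Z_G-1=\frac{\kappa}{v^2}\big[F(m_{H^\pm}^2,m_H^2)+F(m_{H^\pm}^2,m_A^2)\big].
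$$

Together with (9) this yields (4).

The squared masses of $h$ and the Goldstone bosons are $O(\epsilon m_A^2)$. Their own one-loop potential, and their masses inside two-loop vacuum graphs, contribute at relative order $\epsilon^2$. An odd power of $m_h$ arises only from soft Higgs exchange on an on-shell heavy line, where $b\simeq\pi m_h/\sqrt{x_i}$. This term is $O(\epsilon^{3/2})$, and we keep it through $\beta_{ii}$.

**One loop:** The potential $V_1=\frac\kappa4\sum_iX_i^2(L_{X_i}-\frac32)$ has

$$
V_1'''=\frac\kappa2\sum_i\frac{(\bar x_i-\mu^2)^3}{X_i}. \tag{11}
$$

Integration gives $R[V_1]=\frac\kappa4\sum_ir(\bar x_i,\mu^2)$. The same formula with $\mu^2=0$ and the SM multiplicities gives $R_{\rm SM}$. At $(x,y)=(x_i,m_H^2)$ the derivatives of $r$ are

$$
\partial_xr=d_i^2/x_i,\qquad \partial_yr=-2e_i . \tag{12}
$$

**Two loops:** With our vertices, the general scalar two-loop potential [18] becomes $\kappa^2(V_\ominus+V_8)$, where

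$$
V_\ominus=-\frac{u}{4v^2}\sum_{i,j}\gamma_{ij}I(X_i,X_j),\qquad V_8=\frac{\lambda_2}{8}\sum_{i,j}c_{ij}J(X_i)J(X_j).
$$

The sunset integral with one massless line is symmetric in its arguments. For $x>y$ it is [18]

$$
I(x,y)=(x-y)P-\tfrac52(x+y)+2xL_x+2yL_y-xL_xL_y,
$$

$$
P={\rm Li}_2(y/x)-L_{x-y}\ln(x/y)+\tfrac12L_x^2-\pi^2/6 .
$$

Put $k=\ln(x/y)/(x-y)$. Then $\partial_xP=-k$ and $\partial_yP=k+L_x/y$, so that

$$
\partial_x^2I=\frac{1-L_y}{x}-k,\qquad\partial_x\partial_yI=k,\qquad\partial_y^2I=\frac{1-L_x}{y}-k .
$$

By (8) only these second derivatives are needed, and the dilogarithm drops out:

$$
R[V_\ominus]=-\frac1{4v^2}\sum_{i,j}\gamma_{ij}\Big[\frac{d_i^2}{x_i}(1-L_j)-\frac{x_i-x_j}{2}\ln\frac{x_i}{x_j}\Big]. \tag{13}
$$

For $V_8$ we use $J_i-d_iL_i=J_H-e_i$, which gives

$$
R[J(X_i)J(X_j)]=(J_H-e_i)(J_H-e_j)-J_H^2+\frac{d_i^2J_j}{2x_i}+\frac{d_j^2J_i}{2x_j}.
$$

Since $\sum_jc_{ij}=6$,

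$$
R[V_8]=\frac{\lambda_2}{8}\Big[E^2+2\sum_ie_i^2-12J_HE+\sum_{i,j}c_{ij}\frac{d_i^2}{x_i}J_j\Big]. \tag{14}
$$

**Physical parameters:** Tadpoles vanish at the true minimum. The pole masses are $x_i=\bar x_i+\kappa\Pi_i$, where by (10)

$$
\Pi_i=\frac{\lambda_2}{2}\sum_jc_{ij}J_j-\frac1{v^2}\sum_j\gamma_{ij}(2-L_j+\beta_{ij}). \tag{15}
$$

In a general background the squared pole mass of $H$ is $X_H+\kappa\Pi_H(u)$, with

$$
\Pi_H(u)=\frac{\lambda_2}{2}\sum_jc_{Hj}J(X_j)-\frac{u}{v^2}\sum_{j\neq H}d_j^2\,B(m_H^2;X_j,0). \tag{16}
$$

Definition (1) then gives $\hat\mu^2=\mu^2+\kappa\Sigma$, where $\Sigma=\Pi_H(1)-\Pi_H'(1)$. Using $\partial_XB(y;X,0)=y^{-1}\ln(1-y/X)$, we find

$$
\Sigma=\frac{\lambda_2}{2}(6J_H-E)+\frac1{v^2m_H^2}\sum_{j\ne H}d_j^3\ln\Big(1-\frac{m_H^2}{x_j}\Big). \tag{17}
$$

We now insert $\bar x_i=x_i-\kappa\Pi_i$ and $\mu^2=\hat\mu^2-\kappa\Sigma$ into $R[V_1]$ and expand with (12). The leading term is $R_1$. Adding the two-loop graphs gives

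$$
\frac{R_2}{\kappa^2}=R[V_\ominus]+R[V_8]-\frac14\sum_i\frac{d_i^2}{x_i}\Pi_i+\frac12E\,\Sigma .
$$

The $L_j$ in (13) cancel against (15). The last sum in (14) cancels against the $\lambda_2$ part of (15). The term $J_HE$ cancels against (17). What remains is (5), so (2) is necessary.

**Other field directions:** We show that no other configuration competes with the symmetric point. The mixed quartic terms can be written as

$$
\lambda_3\big[(\phi_S^\dagger\phi_S)(\phi_D^\dagger\phi_D)-|\phi_S^\dagger\phi_D|^2\big]+\lambda_A({\rm Im}\,\phi_S^\dagger\phi_D)^2+\lambda_{345}({\rm Re}\,\phi_S^\dagger\phi_D)^2 .
$$

The first two terms are non-negative and larger by $1/\epsilon$ than the loop potential. As in the method of Gildener and Weinberg [19], the lowest minima lie at leading order where these terms vanish. Up to a gauge transformation, this means $\phi_S=(0,v\sqrt{u/2})$ and $\phi_D=(0,\pm v\sqrt{w/2})$. If $m_H^2=O(\lambda v^2)$, the term $\mu^2\phi_D^\dagger\phi_D$ is equally large and forces $w=0$.

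It remains to treat $m_H^2=O(\epsilon\lambda v^2)$. The two large terms are invariant under real rotations of $(\phi_S,\phi_D)$. The heavy squared masses are therefore $m_A^2(u+w)$ and $m_{H^\pm}^2(u+w)$. The leading potential is a quadratic polynomial in $u$ and $w$ plus $C(u+w)^2\ln(u+w)$, with $C=\frac\kappa4(m_A^4+2m_{H^\pm}^4)$. Fixing the polynomial by the derivatives at the inert vacuum gives

$$
V(u,w)-V(1,0)=\frac{m_h^2v^2}{8}(u-1)^2+\frac{v^2w}{2}\Big[m_H^2+\frac{\lambda_{345}v^2}{2}(u-1)\Big]+\frac{\lambda_2v^4}{8}w^2+C\,G(u+w). \tag{18}
$$

Here $G(\xi)=\xi^2\ln\xi-(\xi-1)-\frac32(\xi-1)^2$, and $3\lambda_2$ is the zero-momentum $H^4$ vertex. We impose the positivity conditions on these couplings, with $\lambda_1=m_h^2/v^2$. The function $G$ vanishes at 1 and is strictly increasing, because $dG/d\xi=2(\xi\ln\xi-\xi+1)$.

For $u\ge1$ we have $G\ge0$, and the quadratic form in $(u-1,w)$ is non-negative by positivity. Hence (18) is non-negative. For $u\le1$ the square bracket lies between $\hat\mu^2$ and $m_H^2$, so $V(u,w)>V(u,0)$ for $w>0$. In every case, only the axis $w=0$ remains.

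On this axis $V'''>0$ at leading order by (11), so $V$ increases for $u>1$. For $0<u<1$, Taylor's formula gives

$$
\frac{V(u)-V(1)}{(1-u)^2}=\frac12V''(1)-\frac12\int_u^1\Big(\frac{\tau-u}{1-u}\Big)^2V'''(\tau)\,d\tau\ >\ \Delta V,
$$

since $(\tau-u)/(1-u)\le\tau$. Thus $\Delta V\ge0$ is sufficient at leading order.

On the boundary $\Delta V=0$, the only lowest points are the inert vacuum and the origin. The origin has positive curvature along $\phi_S$, because $V'(0)=\int_0^1\tau(1-\tau)V'''d\tau>0$. It also has positive curvature along $\phi_D$, equal to $\hat\mu^2+4C/v^2$ for light $H$. Both minima therefore persist at higher orders, which only displace the boundary between them. This establishes (2) as the full condition.

**Checks and earlier limits:** The scale $Q$ cancels in (5) for arbitrary masses and $\lambda_2$.

As a second check, set $\mu^2=0$ and $m_A=m_{H^\pm}=m$, and neglect $m_h$ in loops. At one loop $V'''(1)=\frac32\kappa m^4$. The two-loop graphs and the mass shift (15) multiply this by $1+\kappa(15m^2/v^2+\frac{15}2\lambda_2)$. This agrees with the corresponding terms in the Higgs self-coupling of [13].

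Finally, for $m_H\ll m$ and negligible $\lambda_2$, equations (16) and (17) reduce to

$$
\lambda_{345}=\lambda_{345}^{\overline{\rm MS}}(Q)+\frac{6\kappa m^4}{v^4}\ln\frac{m^2}{Q^2},\qquad \mu^2=m_H^2-\frac{\lambda_{345}v^2}{2}+\frac{3\kappa m^4}{v^2}. \tag{19}
$$

Ref. [9] fixes $m_H=62.7$ GeV and $\lambda_{345}^{\overline{\rm MS}}(m_Z)=4.6\times10^{-3}$. With these inputs (19) gives $\mu^2=0$ at $m\simeq304$ GeV, reproducing the limit found there. At that point, however, the physical coupling is $\lambda_{345}\simeq0.2$, more than forty times the input value. If the physical coupling is kept small, $\mu^2$ grows with $m$ and this limit does not arise.

We have not traced the origin of the value 440 GeV in [7]. In terms of the observables used here, the vacuum remains stable beyond it.

## 4. IDM at colliders

**Hadron colliders:** A dedicated dilepton search for the IDM now exists [20]. Heavy dark scalars can also be probed through the Higgs self-coupling, whose ratio to the tree-level SM value is $\kappa_\lambda=1+2V'''(1)/(3V''(1))$ at leading order. By (11), $V'''$ decreases with $u$, so $R[V]\ge V'''(1)/6$. A stable vacuum then requires

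$$
\kappa_\lambda\le3+O(\epsilon)
$$

for all dark masses. The same value marks vacuum degeneracy in the SM with a $\varphi^6$ operator [21]. For comparison, [3] finds $\kappa_\lambda=5.22$ for the excluded point BP1 and $2.83$ for the boundary point BP8.

**Lepton colliders:** For $m_H\le80$ GeV, condition (6) gives $m\lesssim520$ GeV. At such masses $\alpha T\simeq\kappa(m_{H^\pm}^2-m_A^2)/(2v^2)$. Requiring $|T|\le0.2$ limits the $A$–$H^\pm$ splitting to about 30 GeV, and hence

$$
m_{H^\pm}\lesssim530\ {\rm GeV}.
$$

Charged pair production therefore opens below 1.1 TeV throughout the low-mass dark matter region. For $s\gg m_Z^2$ the unpolarised Born cross section is

$$
\sigma(e^+e^-\to H^+H^-)=\frac{(g^2+g'^2)^2+4g'^4}{1536\,\pi s}\Big(1-\frac{4m_{H^\pm}^2}{s}\Big)^{3/2}.
$$

At $\sqrt s=1.5$ TeV it is at least about 4.6 fb, twice the value at the previous limit of 620 GeV. This corresponds to more than $10^4$ pairs in $2.5\ {\rm ab}^{-1}$, before beam effects and selection.

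The mass limit is close to the leptonic CLIC reach of about 500 GeV [2]. It is well inside the semileptonic reach of about 1 TeV found for most benchmarks in [22]. We have performed no detector simulation and do not change the significances reported in those works.

## 5. Conclusions

We obtained the inert vacuum condition of the IDM through two loops in the large scalar couplings, in closed form and in terms of physical parameters. Within this expansion it is necessary and sufficient. It removes the largest mass splittings admitted by current scans for dark matter masses up to about 800 GeV. For resonant dark matter it places the boundary near 515 GeV, with an estimated uncertainty of 15 GeV, where earlier treatments gave between 300 and 620 GeV.

The condition concerns the zero-temperature ground state. Completion of the cosmological phase transition, unitarity near threshold [23] and the measured diphoton rate [3] are separate requirements and may restrict the model further.
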